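\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,a4,enumerate,theorem}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\Ss}{{\mathbb{S}}}
\newcommand{\Sy}{{\mathfrak{S}}}
\newcommand{\Bb}{{\cal{B}}}
\newcommand{\Cc}{{\cal{C}}}
\newcommand{\Dd}{{\cal{D}}}
\newcommand{\Kk}{{\cal{K}}}
\newcommand{\Pp}{{\cal{P}}}
\newcommand{\Tt}{{\cal{T}}}
\newcommand{\nobf}{\noindent\bf}

\def\qed{\unskip\nobreak\hfil\penalty50\hskip1.75em\null\nobreak\hfil
$\blacksquare$ {\parfillskip=0pt \finalhyphendemerits=0 \par}\goodbreak}

\begin{document}
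\title{The topology of large spectral gaps \\ of second order elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
What is the shape of the set of potentials whose spectrum has a gap of a given
size at a given place? On a closed manifold $M$, let $\Pp_n(R)$ be the set of
potentials $q$ for which the eigenvalues of $-\Delta+q$ satisfy
\[ \lambda_{n+1}-\lambda_0 > R\,(\lambda_n-\lambda_0). \]
We determine the homotopy type of $\Pp_n(R)$ for every $M$, every $n$ and every
$R \ge 6n/(n+1)$: it is that of the space of $n+1$ disjoint domains in $M$.
If $\dim M \ge 3$, this is the classifying space of the symmetric group
$\Sy_{n+1}$, and the same holds for Laplacians of Riemannian metrics.
The main tool is a deformation which widens any gap of ratio above $6n/(n+1)$
without bound. In dimension at least $3$, and for $n \ge 2$, we also find two
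sharp thresholds. The bundle of the first $n$ excited states has vanishing
rational Pontryagin classes exactly when $R \ge 4$, and it realizes all vector
bundles of rank $n$ exactly when $R < 2n/(n-1)$. In particular, Colin de
Verdi\`ere's theorem on the prescription of eigenvalues fails for families.
\end{abstract}

\medbreak

{\noindent\bf Keywords:} Schr\"odinger operator, spectral gap, eigenbundle,
symmetric group.

\smallbreak

{\noindent\bf MSC-class:} 58J50; 35P15; 58D17; 55R35.

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of dimension $d \ge 1$.
For a potential $q \in \Pp = C^\infty(M)$, the operator $-\Delta+q$ has
eigenvalues $\lambda_0 < \lambda_1 \le \lambda_2 \le \cdots$ and orthonormal
eigenfunctions $\phi_0, \phi_1, \ldots$, with $\phi_0>0$.
Fix $n \ge 1$ and define the {\it gap ratio} $\rho$ and its superlevel sets by
\[ \rho = \frac{\lambda_{n+1}-\lambda_0}{\lambda_n-\lambda_0}, \qquad
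\Pp_n(R) = \{ q \in \Pp \;|\; \rho > R \}, \quad R \ge 1. \]
Over $\Pp_n(R)$, the functions $\phi_1, \ldots, \phi_n$ span a vector bundle $E$,
the {\it eigenbundle}. When $d \ge 3$, we also allow $\Pp$ to stand for the space
of all Riemannian metrics on $M$, or for a conformal class, the operator then
being the Laplacian. Our results hold for each of these meanings of $\Pp$.

A large ratio is easy to produce: confine the particle to $n+1$ disjoint regions
by high barriers. We show that, up to homotopy, this accounts for all gaps of
ratio above $6$, whatever the values of $n$ and $d$.
Let $\Dd \subset (C^\infty(M))^{n+1}$ be the set of tuples
$\varphi = (\varphi_0, \ldots, \varphi_n)$ of nonnegative functions whose
{\it domains} $\{\varphi_i > 0\}$ are nonempty, connected and pairwise disjoint.
The symmetric group $\Sy_{n+1}$ acts freely on $\Dd$. Its
{\it standard representation} is $\RR^{n+1}/\RR(1,\ldots,1)$.

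\begin{theo}
\label{theo:main}
Let $R \ge 6n/(n+1)$. Then $\Pp_n(R)$ is weakly homotopy equivalent to
$\Dd/\Sy_{n+1}$, and $E$ corresponds to the bundle associated with the standard
representation. If $d \ge 3$, then $\Pp_n(R)$ is a $K(\Sy_{n+1},1)$.
\end{theo}

Thus, for $d \ge 3$, homotopy classes of families of operators with such a gap,
parametrized by a CW complex $X$, correspond bijectively to isomorphism classes
of $(n+1)$-sheeted coverings of $X$. Neither the geometry nor the topology of $M$
plays any role. The proof has a consequence for a single operator as well:
if $\rho > 6n/(n+1)$, its symmetries act on the span of $\phi_0, \ldots, \phi_n$
by permuting a basis (corollary \ref{coro:group}).

The central step is theorem \ref{theo:widen}, which says that a gap of ratio above
$6n/(n+1)$ can be widened at will, continuously in compact families.
We regard the eigenvalue problem as a pair of quadratic forms, an energy $Q$ and
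a mass $m$, and add mass while keeping $Q - \lambda_{n+1} m$ fixed.
This increases $\rho$ at a definite rate unless, approximately, eigenfunctions of
eigenvalue $\lambda_n$ divided by a ground state map $M$ into a round sphere.
An inequality of Payne-P\'olya-Weinberger type excludes that possibility.

For $n \ge 2$ the constant in theorem \ref{theo:main} cannot be lowered below $4$,
and the rational cohomology changes precisely at this value.

\begin{theo}
\label{theo:four}
If $R \ge 4$, the Pontryagin classes of the eigenbundle satisfy
\[ 2^{n+1-2i}\,(4^i-1)\; p_i(E) = 0 \in H^{4i}(\Pp_n(R);\ZZ),
\quad 1 \le i \le n/2. \]
If $R < 4$, $n \ge 2$ and $d \ge 3$, no power of $p_1(E)$ is a torsion class.
\end{theo}

For smaller ratios, all restrictions on the eigenbundle disappear.
The threshold is the gap ratio of the round sphere $\Ss^{n-1}$.

\begin{theo}
\label{theo:sphere}
Let $n \ge 2$ and $d \ge 3$. Every real vector bundle of rank $n$ over every
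finite CW complex is a pullback of $E \to \Pp_n(R)$ if and only if
$R < 2n/(n-1)$.
\end{theo}

When $n = 2$ the three constants are equal to $4$, and theorem \ref{theo:main} is
sharp. Below $4$ every plane bundle is an eigenbundle, and from $4$ on only those
with structure group $\Sy_3$ are. For $n \ge 3$ we do not determine the best
constant in theorem \ref{theo:main}; it lies between $4$ and $6n/(n+1)$.

Our starting point is the work of Burghelea, Saldanha and Tomei (\cite{BST}), who
treat $M = \Ss^1$ and $R = 1$. They show that the monodromy map is a trivial
fibration and obtain from it the global form of the spectral strata in the space
of potentials. It follows from their description that $\Pp_n(1)$ is contractible
for even $n$ and is a homotopy circle for odd $n$.
In dimension $d \ge 3$, Colin de Verdi\`ere (\cite{CV1}, \cite{CV2}) proved that
any finite part of the spectrum of the Laplacian can be prescribed by a choice of
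metric. One might expect to do the same with parameters, realizing any
continuous family of positive symmetric endomorphisms of a vector bundle as the
low part of a family of Laplacians. Theorem \ref{theo:four} forbids this.
Over $\CC\PP^2$, for instance, one cannot have
$\lambda_1 = \lambda_2 = 1$ and $\lambda_3 > 4$ with the tautological plane bundle as
eigenbundle.

The stratification of families of operators by multiplicities was introduced by
Arnold (\cite{Arnold}). Its topology is studied in \cite{Agrachev} for the space
of all symmetric operators, and recent local results for the Laplacian may be
found in \cite{GK} and \cite{ADLT}. That a large gap produces clusters is a
familiar principle in spectral graph theory (\cite{LOT}, \cite{OT},
\cite{Miclo}). We use only its qualitative form, proposition
\ref{prop:marking}(a), and only after the gap has been widened.
We are not aware of earlier work on the homotopy type of $\Pp_n(R)$ for $R>1$.

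In section 2 we enlarge $\Pp$ so that energy and mass vary independently.
Section 3 contains the eigenvalue inequality, which is used in section 4 to widen
gaps. In section 5 we relate very large gaps to disjoint domains, and in section 6
we prove theorem \ref{theo:main}. Theorems \ref{theo:four} and \ref{theo:sphere}
are proved in section 7, which depends only on section 2.

\section{Energy and mass}

A {\it conductivity} $\sigma$ is a smooth positive definite symmetric bilinear
form on $T^\ast M$ with values in densities. A metric $g$ has conductivity
$\sigma_g(dv,dv) = |\nabla v|_g^2\,d\!\vol_g$. We write $\sigma_0$ and $m_0$ for the
conductivity and the volume density of the given metric.

We identify $\Pp$ with a convex cone $\Cc$ of conductivities, closed under
multiplication by positive functions, and attach to each $\sigma \in \Cc$ a
positive density $\vol(\sigma)$ in such a way that
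$\vol(f\sigma) = f^\beta \vol(\sigma)$.
For metrics, $g \mapsto \sigma_g$ is invertible because $d \ge 3$; here
$\vol(\sigma_g) = d\!\vol_g$ and $\beta = d/(d-2)$.
For potentials, $q \mapsto w = e^{\lambda_0}\phi_0^2$ is a homeomorphism onto the
positive smooth functions; here $\Cc = \{w\sigma_0\}$,
$\vol(w\sigma_0) = w m_0$ and $\beta = 1$.

A {\it system} is a pair $s = (Q,m)$, where $m$ is a smooth positive density and
\[ Q(v) = \int_M \sigma(dv,dv) + v^2 V \]
for some $\sigma \in \Cc$ and some smooth density $V$. Systems form a convex set
$\Tt$, which we give the $C^\infty$ topology. Unless otherwise indicated, norms
and inner products are those of $L^2(m)$. The operator $L$ of $s$ is defined by
$Q(v,v') = \langle Lv,v' \rangle$, and $\lambda_i$, $\phi_i$, $\rho$ and $E$ are
defined as before. Set $\Tt(R) = \{\rho > R\}$. On $\Tt(1)$, let
$W = \RR\phi_0 \oplus E$ and let $P$ be the orthogonal projection onto $W$.

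A {\it diffusion} is a system with $V = 0$. The ground state identity
\begin{equation}
Q(\phi_0 v) - \lambda_0 \|\phi_0 v\|^2 = \int_M \phi_0^2\,\sigma(dv,dv)
\label{eq:ground}
\end{equation}
turns any system into a diffusion with the same $\rho$, and multiplication by
$\phi_0$ identifies the eigenspaces. In particular, we may regard $\Pp$ as the
set of diffusions with $m = \vol(\sigma)$. After also rescaling $Q$, we obtain
the {\it normal form} of a system: a diffusion with
$\lambda_0 = 0$, $\lambda_n = 1$ and $\lambda_{n+1} = \rho$.

For vector valued functions, $Q$ and $\|\cdot\|^2$ are summed over components.
For a diffusion and a $c$-Lipschitz map $\Phi$ between Euclidean spaces,
\begin{equation}
Q(\Phi \circ u) \le c^2\, Q(u).
\label{eq:lip}
\end{equation}
Throughout the paper, $D$ is a closed disk of arbitrary dimension, possibly zero.

\begin{prop}
\label{prop:free}
For $R \ge 1$, the inclusion $\Pp_n(R) \subset \Tt(R)$ is a weak homotopy
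equivalence.
\end{prop}

{\nobf Proof:}
The idea is to store the excess mass in many small balls.
We first construct smooth functions $\chi_j \ge 0$, smooth maps $\pi_j: M \to M$
and numbers $\epsilon_j \to 0$ such that
\begin{enumerate}[(a)]
\item $|\int (\chi_j - 1)\,vv'\,m_0| \le \epsilon_j \|v\|_{H^1}\|v'\|_{H^1}$;
\item $d\pi_j = 0$ on $\supp\chi_j$, and
$\|v \circ \pi_j - v\|_{H^1} \le \epsilon_j \|v\|_{C^1}$.
\end{enumerate}
Take small $\theta, \ell > 0$ and a maximal $2\ell$-separated set $\{p_a\}$.
The Voronoi cell of $p_a$ lies between $B(p_a,\ell)$ and $B(p_a,2\ell)$.
Let $\chi$ be a sum of bumps bounded by $C\theta^{-d}$, one in each ball
$B(p_a,\theta\ell)$, whose integrals are the volumes of the corresponding cells.
Let $\pi$ collapse each $B(p_a,\theta\ell)$ radially to $p_a$ and be the identity
outside the balls $B(p_a,2\theta\ell)$, with $|d\pi| \le C$.
Then (b) holds with constant $C\theta^{d/2}$. For fixed $\theta$, we have
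$\chi \to 1$ weakly$^\ast$ in $L^\infty$ as $\ell \to 0$, so by Rellich's theorem the
constant in (a) tends to zero. Choose $\theta$ small and then $\ell$ small.

Now take a map $(D,\partial D) \to (\Tt(R),\Pp_n(R))$. We deform it into
$\Pp_n(R)$ in three steps, none of which moves points of $\Pp$.
Put $f = \phi_0/\max\phi_0$. The systems with energy
$Q(f^t v) - t\lambda_0\|f^t v\|^2$ and mass $f^{2t}m$, $t \in [0,1]$, have
constant $\rho$ and end at diffusions.
Next multiply $m$ gradually by the constant $\max(\vol(\sigma)/m)$, so that
$m = (1+b)\vol(\sigma)$ with $b \ge 0$. Finally, set
\[ \sigma_t = (1+tb\chi_j)^{1/\beta}\sigma, \qquad
m_t = (1+(1-t)b+tb\chi_j)\vol(\sigma), \]
so that $m_1 = \vol(\sigma_1)$.

We have $\sigma_t \ge \sigma$ and, by (a),
$|\int v^2(m_t - m)| \le C\epsilon_j(Q(v)+\|v\|^2)$.
The min-max principle gives $\lambda_i(t) \ge \lambda_i - o(1)$ for $i \le n+1$.
By (b), the functions $\phi_i \circ \pi_j$ tend to $\phi_i$ in $H^1$, and the energy
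on their span does not depend on $t$. Hence $\lambda_i(t) \le \lambda_i + o(1)$.
These estimates are uniform on $D \times [0,1]$, so for large $j$ the deformation
stays in $\Tt(R)$.
\qed

\section{An inequality of Payne-P\'olya-Weinberger type}

Consider a system in normal form. For a smooth function $\nu \ge 0$, write
$\nu[v] = \int \nu |v|^2 m$. We call $\nu$ {\it admissible} if
\[ \nu[v] \le Q(v) + \|v\|^2 \quad \textrm{for all } v \in H^1(M). \]
Admissible functions form a convex set which contains $0$ and $1$.

If eigenfunctions of eigenvalue $1$ form a map $u$ into a sphere, then the
products $u_iu_j$ are test functions which bound the next eigenvalue. This method
goes back to \cite{PPW} and, for maps into spheres, to \cite{YY} and \cite{Li}.
We need a version in which $|u|$ is bounded below only approximately, with no
control on the coefficients.

\begin{prop}
\label{prop:ppw}
Consider a sequence of systems in normal form, with
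$\rho \to \rho_\infty \in (1,\infty)$. Suppose that each is given with maps
$u,z: M \to \RR^{n+1}$ whose components lie in $W$, that $\|u\| = \|z\| = 1$ and
that
\[ Q(u) \to 1, \qquad Q(z) \to 0, \qquad
\sup_{\nu \textrm{ admissible}} (\nu[z]-\nu[u]) \to 0. \]
Then $\rho_\infty \le 6n/(n+1)$.
\end{prop}

{\nobf Proof:}
We omit the index of the sequence. A sequence of functions $f$ will be called
{\it moderate} if $Q(f)+\|f\|^2$ is bounded. In identities between functions,
$o(1)$ refers to the norm of $L^2(m)$.

Write $u = c + u'$, where $c$ is constant and $u'$ has components in $E$.
Since $Q(u) \le 1 - \|c\|^2$, we have $\|c\| \to 0$.
Since $\dim E = n$, after a rotation $u' = (0,u_1,\ldots,u_n)$.
Replace $c$ by $(\tau,0,\ldots,0)$, where $\tau > 0$ is a constant with
$\|\tau\| \to 0$. This changes $\nu[u]$ by $o(1)$, uniformly for admissible $\nu$.
The hypotheses therefore persist, with $\|u\| \to 1$, and now $r = |u|$ is smooth
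and positive. As $0 \le 1-L \le 1$ on $W$, we have
$\|u-Lu\|^2 \le \|u\|^2 - Q(u)$, so that $Lu = u + o(1)$.

Let $\Gamma(f,f') = \sigma(df,df')/m$, so that
$L(ff') = fLf' + f'Lf - 2\Gamma(f,f')$. Define
\[ \hat u = u/r, \qquad h = r\,\hat u \otimes \hat u, \qquad
K_{ij} = r\,\Gamma(\hat u_i,\hat u_j), \qquad \kappa = \tr K. \]
The matrix $K$ is positive semidefinite and $K\hat u = 0$. For the
Hilbert-Schmidt inner product, therefore, $|K| \le \kappa$ and
$K \perp \hat u \otimes \hat u$. By equation \ref{eq:lip}, $r$ and $h$ are
moderate. The product rule gives
\begin{align}
Lr &= \hat u \cdot Lu - \kappa = r - \kappa + o(1), \label{eq:Lr} \\
Lh &= \hat u \otimes Lu + Lu \otimes \hat u - (Lr)\,\hat u \otimes \hat u - 2K
= (r+\kappa)\,\hat u \otimes \hat u - 2K + o(1). \label{eq:Lh}
\end{align}

We first prove that $Q(r) \to 0$. Let $y = |z|$, so that $Q(y) \to 0$.
Admissibility is preserved under multiplication by smooth functions with values
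in $[0,1]$. Approximating the indicator of $\{y > r\}$, we obtain
\begin{equation}
\sup_{\nu \textrm{ admissible}} \int (y^2-r^2)_+\,\nu\,m \to 0.
\label{eq:plus}
\end{equation}
Take $\nu = 1$. Since $\int (y^2-r^2)\,m \to 0$, it follows that
$\|y-r\|^2 \le \int |y^2-r^2|\,m \to 0$.
If $\kappa \not\equiv 0$, the function $\psi = (L+1)^{-1}\kappa$ is positive by the
maximum principle. Then $\nu = \kappa/\psi$ is admissible, because
\[ Q(v) + \|v\|^2 - \nu[v] = \int \psi^2\,\Gamma(v/\psi,v/\psi)\,m. \]
Also $\langle\kappa,\psi\rangle = \|(L+1)^{-1/2}\kappa\|^2$ is bounded, by equation
\ref{eq:Lr} and because $r$ is moderate. Since $(y-r)_+^2 \le (y^2-r^2)_+$,
equation \ref{eq:plus} yields
\[ \langle \kappa, (y-r)_+ \rangle^2 \le
\langle\kappa,\psi\rangle \int (y-r)_+^2\,\nu\,m \to 0. \]
If $\kappa \equiv 0$ the left side vanishes. In either case,
\[ Q(r) = Q(r,y) + \langle Lr, r-y \rangle
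= \langle \kappa, y-r \rangle + o(1) \le o(1). \]
Together with equation \ref{eq:Lr}, this shows that
\begin{equation}
\langle \kappa - r, f \rangle \to 0 \quad \textrm{for every moderate } f.
\label{eq:weak}
\end{equation}

Now set $\mu = (\rho+1)/2$, $F(\lambda) = \min(\lambda,\rho)-\mu$ and $H = F(L)h$.
The matrix valued function $H$ is moderate. Let $a = H\hat u \cdot \hat u$.
This function need not be moderate, but we claim that
$\langle \kappa-r, a \rangle \to 0$ all the same. For $\delta > 0$, put
\[ a_\delta = \frac{Hu \cdot u}{r^2+\delta^2|H|^2}, \qquad
e_\delta = \frac{\delta^2|H|^3}{r^2+\delta^2|H|^2}. \]
As functions of $(u,H)$, both are homogeneous of degree one and $C^1$ away from
the origin, hence Lipschitz. They are thus moderate. Also
$|a-a_\delta| \le e_\delta$ and $2re_\delta \le \delta|H|^2$.
Two applications of equation \ref{eq:weak} give
\[ \limsup |\langle \kappa-r, a \rangle| \le \limsup\,\langle \kappa+r, e_\delta \rangle
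= \limsup\,\langle 2r, e_\delta \rangle \le \delta \limsup \|H\|^2, \]
and the claim follows on letting $\delta \to 0$.

We now estimate $\|H\|$ from both sides. Since
$F(\lambda)^2 \le (\lambda-\mu)F(\lambda)$, equation \ref{eq:Lh} and the claim imply
\begin{align*}
\|H\|^2 \le \langle (L-\mu)h, H \rangle
&= \langle (2-\mu)\kappa\,\hat u \otimes \hat u - 2K,\; H \rangle + o(1) \\
&\le \sqrt{(\mu-2)^2+4}\;\langle \kappa, |H| \rangle + o(1).
\end{align*}
By equation \ref{eq:weak},
$\langle\kappa,|H|\rangle = \langle r,|H|\rangle + o(1) \le \|H\| + o(1)$. Hence
\[ \|H\|^2 \le \Big(\frac{\rho-3}{2}\Big)^2 + 4 + o(1). \]
On the other hand, $|F| \ge (\rho-1)/2$ on the spectrum of $L$, because of the gap.
The component of $h$ along the unit matrix $\diag(0,1,\ldots,1)/\sqrt n$ is
$(r-\tau^2/r)/\sqrt n = r/\sqrt n + o(1)$, and
$\|F(L)r+\mu r\|^2 \le \rho\,Q(r) \to 0$. The corresponding component of $H$ thus
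has squared norm $\mu^2/n + o(1)$. Since $\|h\| \to 1$,
\[ \|H\|^2 \ge \frac{\mu^2}{n} +
\Big(1-\frac1n\Big)\Big(\frac{\rho-1}{2}\Big)^2 - o(1)
= \Big(\frac{\rho-1}{2}\Big)^2 + \frac{\rho}{n} - o(1). \]
The two estimates give $\rho_\infty/n \le 6 - \rho_\infty$.
\qed

\section{Widening the gap}

Fix a compact interval $I \subset (6n/(n+1),\infty)$. By duality, proposition
\ref{prop:ppw} tells us where to add mass. The same duality relates extremal
metrics to maps into spheres (\cite{Nadirashvili}; see \cite{EM} for gaps).

\begin{prop}
\label{prop:direction}
There is $\epsilon > 0$ such that every system in normal form with $\rho \in I$
has an admissible $\nu$ satisfying
\begin{equation}
\nu[z]-\nu[u] + \epsilon^{-1}\big(Q(z)+1-Q(u)\big) > \epsilon
\quad \textrm{for all unit } z,u \in W.
\label{eq:direction}
\end{equation}
\end{prop}

{\nobf Proof:}
The left side is affine in $\nu$ and in the pair $(z \otimes z, u \otimes u)$.
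The convex hull of these pairs is compact. Its points are the pairs
$(\sum z_i \otimes z_i, \sum u_i \otimes u_i)$ given by maps
$z,u: M \to \RR^{n+1}$ of norm one with components in $W$.
For a continuous biaffine function on a product of two convex sets, one of them
compact, supremum and infimum may be interchanged (\cite{Sion}).
So, if the statement fails for some $\epsilon$ and some system, there are such maps
$z,u$ for which the left side is at most $\epsilon$ for all admissible $\nu$.
Both $Q(z)$ and $1-Q(u)$ are nonnegative. Taking $\nu = 0$ shows that they are at
most $\epsilon^2$, and we also get $\sup_\nu(\nu[z]-\nu[u]) \le \epsilon$.
If this happened along a sequence $\epsilon \to 0$, a subsequence would contradict
proposition \ref{prop:ppw}.
\qed

For any system $s$ with $\rho \in I$, call a smooth function $\nu \ge 0$ {\it good}
if, in the normal form of $s$, equation \ref{eq:direction} holds and $\nu/2$ is
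admissible. Good functions form a convex set. The function given by proposition
\ref{prop:direction} is good for all nearby systems with $\rho \in I$.
Given a good $\nu$, define
\[ s_t = (Q_t,m_t), \qquad Q_t(v) = Q(v) + t\lambda_{n+1}\int \nu v^2 m, \qquad
m_t = (1+t\nu)m. \]

\begin{prop}
\label{prop:step}
There is $t_0 > 0$, independent of $s$ and $\nu$, such that
\[ \log\Big(1-\frac{1}{\rho(s_t)}\Big) \ge
\log\Big(1-\frac{1}{\rho(s)}\Big) + \frac{\epsilon t}{2},
\qquad 0 \le t \le t_0. \]
\end{prop}

{\nobf Proof:}
Passing to the normal form of $s$ does not change $\rho(s_t)$, so assume that $s$
is in normal form and write $\rho = \rho(s)$. Norms and the space $W$ refer to $s$,
constants depend only on $I$, and $t \le 1$. The form
\[ A(v) = Q(v) - \rho\|v\|^2 = Q_t(v) - \rho \int v^2 m_t \]
does not depend on $t$. It has index $n+1$ and a nontrivial kernel, so that
$\lambda_{n+1}(t) = \rho$ and
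$1-1/\rho(s_t) = (\rho-\lambda_n(t))/(\rho-\lambda_0(t))$.

Let $\alpha_-$ and $\alpha_+$ be the minimum and the maximum of
$(\rho-Q(v))/(1+t\nu[v])$ over unit $v \in W$. Both lie in $[1/5,\rho]$.
By min-max, $\rho-\lambda_n(t) \ge \alpha_-$.
To estimate $\lambda_0(t)$, write an arbitrary $v$ as $z+v'$ with $z \in W$ and
$v' \perp W$. The form $A(v)+\alpha_+\int v^2 m_t$ is nonnegative on $W$.
At $v'$ it is at least $c\,(Q(v')+\|v'\|^2)$, because $A(v') \ge 0$.
Its cross term is $2t\alpha_+\int \nu zv'm$, which is bounded in absolute value by
$Ct\|z\|(Q(v')+\|v'\|^2)^{1/2}$. The form is therefore at least $-Ct^2\|v\|^2$,
and $\rho-\lambda_0(t) \le \alpha_+ + Ct^2$.

Let $u$ and $z$ attain $\alpha_-$ and $\alpha_+$. The increase of
$\log(1-1/\rho(s_t))$ is at least
\begin{multline*}
\log\frac{\rho-Q(u)}{\rho-1} + \log\frac{\rho}{\rho-Q(z)}
+ t(\nu[z]-\nu[u]) - Ct^2 \\
\ge \frac{Q(z)+1-Q(u)}{\rho} + t(\nu[z]-\nu[u]) - Ct^2.
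\end{multline*}
For $t \le \epsilon/\rho$, equation \ref{eq:direction} shows that this is at least
$\epsilon t - Ct^2$.
\qed

\begin{theo}
\label{theo:widen}
Let $R' \ge R \ge 6n/(n+1)$. Any map $D \to \Tt(R)$ can be deformed within
$\Tt(R)$ to a map into $\Tt(R')$, without moving the points where $\rho \ge 2R'$.
During the deformation, $\rho$ never drops below its initial value at any point.
In particular, $\Tt(R') \subset \Tt(R)$ is a weak homotopy equivalence.
\end{theo}

{\nobf Proof:}
We may assume that $\min_D \rho < 2R'$; take $I = [\min_D \rho, 2R']$.
By a partition of unity, choose good functions $\nu_x$ depending continuously on
those $x \in D$ for which $\rho \in I$. Follow $s_t$ for a time which is a continuous
function of $\rho$ with values in $[0,t_0]$, equal to $t_0$ for $\rho \le R'$ and to
$0$ for $\rho \ge 2R'$. By proposition \ref{prop:step}, $\rho$ does not drop below its
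initial value, and $\log(1-1/\rho)$ gains at least $\epsilon t_0/2$ wherever
$\rho \le R'$. Repeat the process with the same $I$. After finitely many
repetitions, $\rho > R'$ everywhere.
\qed

\section{Markings and disjoint domains}

Write $N = n+1$. For a system $s$, consider the nonnegative form
\[ Q_\ast(v) = \frac{Q(v)-\lambda_0\|v\|^2}{\lambda_{n+1}-\lambda_0}. \]
It is additive on functions whose product vanishes, so that
$Q_\ast(v_+) \le Q_\ast(v)$. If $\rho>1$, then $\|v-Pv\|^2 \le Q_\ast(v)$.
For $0<\eta<1$, an {\it $\eta$-marking} of $s$ is a tuple
$\varphi = (\varphi_0,\ldots,\varphi_n)$ of nonnegative Lipschitz functions with
disjoint domains such that $Q_\ast(\varphi_i) < \eta\|\varphi_i\|^2$ for all $i$.
The domains need not be connected. A marking is {\it normalized} if
$\|\varphi_i\| = 1$ for all $i$. By min-max, a system with an $\eta$-marking has
$\rho > 1/\eta$.

Part (a) of the next result is a converse. It is a qualitative form of a theorem
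of Lee, Oveis Gharan and Trevisan (\cite{LOT}), and the proof uses their radial
projection.

\begin{prop}
\label{prop:marking}
There are $C_1 \ge 1$ and $0<\eta_0 \le (10N)^{-2}$, depending only on $n$, with the
following properties.
\begin{enumerate}[(a)]
\item A system with $\rho > C_1/\eta$ has an $\eta$-marking.
\item If $\varphi$ and $\varphi'$ are normalized $\eta_0$-markings of the same
system, there is a unique permutation $\pi$ such that
$\|\varphi_i-\varphi'_{\pi(i)}\| < 1/(10N)$ for all $i$.
\end{enumerate}
\end{prop}

{\nobf Proof:}
For (a), assume the system in normal form and let $e = (\phi_0,\ldots,\phi_n)$.
Push the measure $|e|^2m$ forward by $e/|e|$. We obtain a measure $\omega$ on
$\Ss^n$ with $\int \xi \otimes \xi\,d\omega(\xi)$ equal to the identity matrix.
Such measures form a weakly compact set, and the support of each one has at least
$N$ points. For each one there are thus $N$ nonnegative Lipschitz functions $f_i$
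with disjoint supports and $\int f_i^2\,d\omega > 1$. By compactness, finitely many
such tuples serve for all $\omega$. Extend the $f_i$ to be positively homogeneous of
degree one; their Lipschitz constants are at most some $c = c(n)$.
Then $\varphi_i = f_i \circ e$ has norm greater than $1$, and
$Q(\varphi_i) \le c^2n$ by equation \ref{eq:lip}.

For (b), as $\eta_0 \to 0$ both tuples become close to orthonormal bases of $W$.
The nonnegative matrix $(\langle\varphi_i,\varphi'_j\rangle)$ is then close to an
orthogonal matrix. By compactness it is close to a nonnegative orthogonal matrix,
that is, to a permutation matrix. Uniqueness holds because distinct members of a
normalized marking are at distance $\sqrt2$.
\qed

Call two $\eta_0$-markings {\it equivalent} if, after normalization, $\pi$ is the
identity. This is an equivalence relation. Notice that $\varphi$ and $\varphi'$ are
equivalent whenever $\varphi_i\varphi'_j = 0$ for all $i \ne j$.
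Set $R_1 = C_1/\eta_0$ and let $\tilde\Tt$ be the set of pairs consisting of a system
in $\Tt(R_1)$ and a class of $\eta_0$-markings. A marking of $s$ marks all nearby
systems, and equivalence is locally constant. Thus $\tilde\Tt \to \Tt(R_1)$ is a
principal $\Sy_N$-covering, and a continuous family of marked systems in
$\Tt(R_1)$ defines a continuous map into $\tilde\Tt$.

The next two propositions construct domains from systems and systems from
domains.

\begin{prop}
\label{prop:domains}
Let $3N^2\eta \le \eta_0$ and let $s: D \to \tilde\Tt$ be a map such that every $s_x$
has an $\eta$-marking. Let $\varphi: \partial D \to \Dd$ be a map such that each
$\varphi_x$ is an $\eta$-marking of $s_x$ in the given class. Then $\varphi$ extends to
a map $D \to \Dd$ whose values are $3N^2\eta$-markings in the given class.
\end{prop}

{\nobf Proof:}
We first make a continuous choice without regard to connectedness.
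Cover $D$ by finitely many open sets carrying $\eta$-markings $\varphi^\alpha$ in the
given class. Near $\partial D$ use the radial extension of $\varphi$; the other sets are
relatively compact in the interior and carry constant markings.
Normalize for each $x$ and average by a partition of unity, obtaining functions
$f_i$. For every $\alpha$ which contributes at $x$,
$\|f_i-\varphi_i^\alpha\| < 1/(10N)$. The functions
\[ f'_i = \Big(f_i - \sum_{j \ne i} f_j\Big)_+ \]
have disjoint domains $U_i(x)$, and they satisfy
$\|f'_i-\varphi^\alpha_i\| < 1/10$ and $Q_\ast(f'_i) < N^2\eta$.
So $f'$ is a $2N^2\eta$-marking in the given class. It is continuous on $D \times M$,
and near $\partial D$ it is the normalized radial extension of $\varphi$.

Fix an interior point $x$. For small $\tau>0$, the function $(f'_i-\tau)_+$ has
compact support in $U_i(x)$ and still satisfies
$Q_\ast(v) < 2N^2\eta\|v\|^2$. So does its restriction to some component of
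$U_i(x)$. Smooth this restriction, and add a small bump function whose domain is
connected, contains its support and is relatively compact in $U_i(x)$.
We obtain a $2N^2\eta$-marking $\xi \in \Dd$ with $\supp\xi_i \subset U_i(x)$.
For $x'$ near $x$, $\xi$ is still such a marking and $\supp\xi_i \subset U_i(x')$, so it
belongs to the given class.

Normalize and average these local choices as before, using $f'$ near $\partial D$.
The functions with index $i$ which enter an average are within $1/(10N)$ of one
another. Their domains therefore intersect pairwise, and the union is a connected
subset of $U_i(x)$. The average has norm at least $9/10$ and $Q_\ast < 2N^2\eta$.
It remains to multiply by positive functions of $x$ which undo the normalization
on $\partial D$.
\qed

\begin{prop}
\label{prop:systems}
Let $\eta \le \eta_0$.
\begin{enumerate}[(a)]
\item There is a continuous $\Sy_N$-invariant map $\Theta: \Dd \to \Tt$ such that
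each $\varphi$ is an $\eta$-marking of $\Theta(\varphi)$.
\item Let $\varphi: D \to \Dd$ and $s: \partial D \to \Tt$ be maps such that
$\varphi_x$ is an $\eta$-marking of $s_x$ on $\partial D$. Then $s$ extends to $D$ so
that $\varphi_x$ is a $3\eta$-marking of $s_x$ everywhere.
\end{enumerate}
\end{prop}

{\nobf Proof:}
Let $\varphi \in \Dd$ and let $\psi_i \ge 0$ be nonzero smooth densities with
$\supp\psi_i \subset \{\varphi_i>0\}$. For $0<\delta<1$, let $\Kk_\delta(\varphi,\psi)$ be
the set of systems such that
\begin{enumerate}[(i)]
\item $Q$ is positive definite;
\item $Q(\varphi_i) < \delta\|\varphi_i\|^2$ for all $i$;
\item $Q(v) > \|v\|^2$ for all nonzero $v \in H^1(M)$ with
$\int v\psi_0 = \cdots = \int v\psi_n = 0$.
\end{enumerate}
This set is convex. The conditions are open in $(s,\varphi,\psi)$, since the forms in
(i) and (iii) are compact perturbations of coercive forms.
They imply $\lambda_0 > 0$ and $\lambda_{n+1} > 1$, and hence that $\varphi$ is a
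$\delta$-marking.

To see that $\Kk_\delta(\varphi,\psi)$ is not empty, take $\tau \in (0,1]$ and set
\[ \phi = \tau + \sum_i \varphi_i, \qquad
Q^\tau(v) = \int \phi^2\,|\nabla(v/\phi)|^2\,m_0. \]
Choose a connected open set with smooth boundary which contains $\supp\psi_i$ and
is relatively compact in $\{\varphi_i > 0\}$. There $\phi$ is bounded above and below
independently of $\tau$. If $\int v\psi_i = 0$, then $v/\phi$ has mean zero for the
measure $\phi\psi_i$. The Poincar\'e inequality on these sets thus gives
$\sum_i \int v^2\psi_i \le C\,Q^\tau(v)$ for $v$ as in (iii), with $C$ independent of
$\tau$. By dominated convergence,
\[ Q^\tau(\varphi_i) = \int_{\{\varphi_i>0\}}
\frac{\tau^2}{(\tau+\varphi_i)^2}\,|\nabla\varphi_i|^2\,m_0 \to 0
\quad \textrm{as } \tau \to 0. \]
For small $\tau$, the system with energy $C\,Q^\tau(v)+2\tau\int v^2m_0$ and mass
$\tau m_0+\sum_i\psi_i$ satisfies (i), (ii) and (iii).

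For (a), let $\psi_i = \vartheta(\varphi_i/\max\varphi_i)\,m_0$, where $\vartheta \ge 0$ is
smooth, vanishes near $0$ and has $\vartheta(1) > 0$. Locally constant choices in
$\Kk_\eta$ can be glued by a partition of unity on the metrizable space $\Dd$, and then
averaged over $\Sy_N$.

For (b), we may replace $Q$ by $aQ+b\|\cdot\|^2$, with $a>0$ and $b$ continuous
functions of $x \in D$, since this does not affect markings. So assume that
$\lambda_0 = \eta$ and $\lambda_{n+1} = 2$ on $\partial D$. Then (i) and (ii) hold there with
$\delta = 3\eta$. Extend the masses to a continuous family $m'_x$, $x \in D$, and put
$\psi_i = \vartheta(\varphi_i)\,m'$, where now $\vartheta \ge 0$ vanishes near $0$ and is
uniformly close to the identity. Then $\psi_i \ne 0$ on $D$. On $\partial D$, the
normalized functions $\vartheta(\varphi_i)$ are orthonormal and within $2\sqrt\eta$ of
$W$. Their span has the same dimension as $W$, so any $v$ orthogonal to it
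satisfies $\|Pv\|^2 \le 4N\eta\|v\|^2$. Since $Q(v) \ge 2\|v-Pv\|^2$, condition
(iii) holds. The radial extension of $s$ therefore lies in $\Kk_{3\eta}$ near
$\partial D$. Glue it to locally constant choices in the interior.
\qed

\section{Global geometry of the set of large gaps}

We can now identify $\Pp_n(R)$ with a space of domains.

\begin{theo}
\label{theo:equiv}
For $R \ge 6n/(n+1)$ there are weak homotopy equivalences
\[ \Pp_n(R) \longrightarrow \Tt(R) \longleftarrow \Dd/\Sy_N, \]
and the second one pulls $E$ back to the bundle associated with the standard
representation.
\end{theo}

{\nobf Proof:}
The first map is the inclusion of proposition \ref{prop:free}.
Choose $\eta$ so small that $9N^2\eta \le 1/R_1$ and $R' = C_1/\eta \ge R$.
Let $\Theta$ be given by proposition \ref{prop:systems}(a) for the constant
$1/(2R')$. It takes values in $\Tt(2R')$. By theorem \ref{theo:widen}, it suffices to
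show that $\Theta$ induces a weak equivalence from $\Dd/\Sy_N$ to $\Tt(R_1)$.
For this, we show that its equivariant lift
$\tilde\Theta(\varphi) = (\Theta(\varphi),[\varphi])$ is a weak equivalence from $\Dd$ to
$\tilde\Tt$.

Take $s: D \to \tilde\Tt$ and $\varphi: \partial D \to \Dd$ with
$s = \tilde\Theta \circ \varphi$ on $\partial D$. By theorem \ref{theo:widen} and homotopy
lifting, we may deform $s$ relative to $\partial D$ until $\rho > R'$. Now every $s_x$ has
an $\eta$-marking, and proposition \ref{prop:domains} extends $\varphi$ to $D$.
Each $\varphi_x$ is a $3N^2\eta$-marking of both $s_x$ and $\Theta(\varphi_x)$.
Apply proposition \ref{prop:systems}(b) to the disk $D \times [0,1]$. It gives a
homotopy from $s$ to $\Theta \circ \varphi$, relative to $\partial D$, along which
$\varphi_x$ is a $9N^2\eta$-marking. This homotopy lies in $\Tt(R_1)$, and the markings
lift it to $\tilde\Tt$. So $\tilde\Theta$ is a weak equivalence.

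For the system $\Theta(\varphi)$, the functions $P\varphi_i$ form a basis of $W$. Hence
\[ v \mapsto \big(\langle v,\varphi_i\rangle / \langle\phi_0,\varphi_i\rangle\big)_{i} \]
is an isomorphism $W \to \RR^N$. It is continuous and equivariant in $\varphi$, and it
takes $\phi_0$ to $(1,\ldots,1)$. Since $E \cong W/\RR\phi_0$, the last assertion
follows.
\qed

The following proposition completes the proof of theorem \ref{theo:main}.

\begin{prop}
\label{prop:contractible}
If $d \ge 3$, then $\Dd$ is weakly contractible.
\end{prop}

{\nobf Proof:}
If each domain of $\varphi' \in \Dd$ is contained in the corresponding domain of
$\varphi \in \Dd$, the segment from $\varphi$ to $\varphi'$ lies in $\Dd$.
We contract a family $\varphi_x$, parametrized by a sphere $X$, along two such
segments.

Cover $X$ by finitely many closed sets $X_\alpha$, and choose distinct points
$p_{\alpha i} \in M$ such that $\varphi_{x,i}(p_{\alpha i}) > 0$ for $x \in X_\alpha$.
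Given $x$ and $i$, choose a connected finite union of smooth arcs in
$\{\varphi_{x,i}>0\}$ which contains all $p_{\alpha i}$ with $x \in X_\alpha$.
The same choice serves for nearby $x$. We obtain a finite open cover $\{O_\gamma\}$
of $X$ and connected graphs $G_{\gamma i}$ which serve on $\bar O_\gamma$.
Since $d \ge 3$, a small perturbation, which keeps each $G_{\gamma i}$ through its
required points, makes $G_{\gamma i}$ disjoint from $G_{\gamma'j}$ whenever $i \ne j$.
Adding further arcs in general position, we find disjoint connected graphs
$G_i \supset \bigcup_\gamma G_{\gamma i}$. Choose $\varphi^\ast \in \Dd$ with
$G_i \subset \{\varphi^\ast_i > 0\}$.

Let $\xi_{\gamma i} \ge 0$ be a smooth function whose domain is a connected
neighborhood of $G_{\gamma i}$, contained in the domains of $\varphi^\ast_i$ and of
$\varphi_{x,i}$ for all $x \in \bar O_\gamma$. Average the $\xi_\gamma$ by a partition of
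unity subordinate to $\{O_\gamma\}$, obtaining $\varphi'_x$. If $x \in X_\alpha$, all the
domains with index $i$ which contribute at $x$ contain $p_{\alpha i}$, so
$\varphi'_x \in \Dd$. Now join $\varphi_x$ to $\varphi'_x$ and $\varphi'_x$ to
$\varphi^\ast$.
\qed

The widening can also be carried out equivariantly.

\begin{coro}
\label{coro:group}
Let a compact group $G$ of isometries of $M$ preserve the potential $q$, and
suppose that $\rho > 6n/(n+1)$. Then $G$ permutes some basis of the span of
$\phi_0,\ldots,\phi_n$.
\end{coro}

{\nobf Proof:}
For an invariant system, the average over $G$ of a good function is good.
Proposition \ref{prop:step} thus joins our system to one in $\Tt(R_1)$ through
invariant systems in $\Tt(1)$. Along this path the isomorphism class of the
representation $W$ is constant. At the end, take a normalized $\eta_0$-marking
$\varphi$. Proposition \ref{prop:marking}(b) gives a continuous homomorphism
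$g \mapsto \pi_g \in \Sy_N$ with $\|g\varphi_i-\varphi_{\pi_g(i)}\| < 1/(10N)$.
The functions
\[ b_i = P\int_G g\,\varphi_{\pi_g^{-1}(i)}\,dg \]
are permuted by $G$. Since $\|b_i-\varphi_i\| < 1/(5N)$, they form a basis of $W$.
\qed

\section{Smaller ratios}

We begin with the obstructions in theorems \ref{theo:four} and \ref{theo:sphere}.
As in Hersch's argument (\cite{Hersch}), topology forces a test function to be
orthogonal to the low eigenfunctions. The first argument uses a fiberwise squaring
map, in the spirit of \cite{Adams}. Recall that we regard the points of $\Pp$ as
diffusions, so that $\lambda_0 = 0$ and $W = \RR \oplus E$.

\begin{prop}
\label{prop:chern}
Over $\Pp_n(4)$, the Chern classes $c_j$ of $W \otimes \CC$ satisfy
$2^{N-j}(2^j-1)\,c_j = 0$ for $1 \le j \le N$.
\end{prop}

{\nobf Proof:}
The map $\zeta \mapsto \zeta^2/|\zeta|$ of $\CC$ preserves the modulus and is
$2$-Lipschitz. For a unit vector $u \in W \otimes \CC$, the function $u^2/|u|$ has norm
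one and energy at most $4\lambda_n < \lambda_{n+1}$. Hence $P(u^2/|u|) \ne 0$.

Let $\gamma$ be the tautological line bundle on the projective bundle of
$W \otimes \CC$, and let $t = c_1(\gamma^\ast)$. The inclusion of $\gamma$ and the map
$u \otimes u \mapsto P(u^2/|u|)$, for unit $u \in \gamma$, are nowhere vanishing sections
of $\gamma^\ast \otimes (W \otimes \CC)$ and of
$(\gamma^\ast)^{\otimes 2} \otimes (W \otimes \CC)$. The top Chern classes of these bundles
vanish:
\[ \sum_{j=0}^N c_j\,t^{N-j} = 0, \qquad \sum_{j=0}^N c_j\,(2t)^{N-j} = 0. \]
Eliminating $t^N$ gives $\sum_{j \ge 1}(2^N-2^{N-j})\,c_j\,t^{N-j} = 0$.
The result follows because $1,t,\ldots,t^{N-1}$ are free over the cohomology of the
base.
\qed

\begin{prop}
\label{prop:borsuk}
Let $n \ge 2$, let $b = n(n+1)/2-1$ and let $\gamma$ be the tautological line bundle
on $\RR\PP^{nb}$. If a map $\RR\PP^{nb} \to \Pp_n(1)$ pulls $E$ back to
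$\gamma^{\oplus n}$, then $\rho \le 2n/(n-1)$ somewhere on its image.
\end{prop}

{\nobf Proof:}
For $x \in \Ss^{nb}$, the hypothesis provides a map $e_x: M \to \RR^n$ whose components
are an orthonormal basis of $E$, with $e_{-x} = -e_x$.
Let $\Bb$ be the set of positive semidefinite $n \times n$ matrices of trace one, a
disk of dimension $b$. Identify the traceless symmetric matrices with $\RR^b$.
For $B \in \Bb$, put
\[ u = Be_x, \qquad h = \frac{u \otimes u}{|u|} - \frac{|u|}{n}\,I_n, \]
\[ G_1(x,B) = \int h\,m \in \RR^b, \qquad G_2(x,B) = \int h \otimes e_x\;m \in \RR^{nb}. \]
Since $G_1$ is even and $G_2$ is odd in $x$, the pair $(G_1,G_2)$ is a section of
$\RR^b \oplus \gamma^{\oplus nb}$ over $\RR\PP^{nb} \times \Bb$.

If $B \in \partial\Bb$, the quadratic forms $G_1$ and $B-I_n/n$ are both negative
definite on $\ker B \ne 0$. On the boundary, our section is therefore homotopic to
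$(B-I_n/n,0)$ through nowhere vanishing sections. Its relative Euler class modulo
$2$ is the product of the generator of $H^b(\Bb,\partial\Bb)$ and $w_1(\gamma)^{nb}$,
which is not zero. So the section vanishes somewhere, and there the components of
$h$ are orthogonal to $W$. The map $u \mapsto h$ is $\sqrt2$-Lipschitz and
$|h|^2 = (1-1/n)|u|^2$. Thus
\[ \lambda_{n+1}(1-1/n)\|u\|^2 \le Q(h) \le 2\lambda_n\|u\|^2, \]
and $u \ne 0$.
\qed

Both bounds are attained by families of round spheres. We transplant these
families to $M$ by way of weighted graphs, the device used in \cite{CV1} and
\cite{CV2} for a single operator.

\begin{prop}
\label{prop:realize}
Let $d \ge 3$, $2 \le k \le n$ and $R < 2k/(k-1)$. For every real vector bundle $F$ of
rank $k$ over a finite CW complex $X$, some map $X \to \Pp_n(R)$ pulls $E$ back to
$F \oplus \RR^{n-k}$.
\end{prop}

{\nobf Proof:}
We first construct a family of graphs. Take a metric on $F$, finitely many
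isometric local trivializations and a subordinate partition of unity. For
$x \in X$, cut $[0,1]$ into consecutive intervals whose lengths are the values of
the partition at $x$. Using the corresponding trivialization on each interval, we
obtain a map from $[0,1] \times \Ss^{k-1}$ to the unit sphere of $F_x$ which preserves
the natural probability measures. Pull back by this map the heat kernel of the
sphere at time $t$. Add to $[0,1] \times \Ss^{k-1}$ another $n-k$ atoms, on which the
operator is to act as the identity, and call the resulting measure space $Y$.

We now have compact self-adjoint operators $T_x$ on $L^2(Y)$, with nonnegative
kernels and $T_x1 = 1$. They are norm continuous in $x$, by dominated convergence.
The spectrum of $1-T_x$ begins with $0$, of multiplicity $n-k+1$, and
$1-e^{-(k-1)t}$, with eigenbundle $F$. The next eigenvalue is $1-e^{-2kt}$.
For small $t$ the gap ratio exceeds $R$.

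Compress $T_x$ to the step functions of a finite partition $\{Y_a\}$ of $Y$ into
sets of positive measures $m_a$. As the partition is refined, the compressions
converge to $T_x$ in norm, uniformly in $x$. On step functions
$\xi = \sum\xi_a 1_{Y_a}$, the quadratic form of $1-T_x$ and the squared norm are
\[ c_x(\xi) = \sum_{a<b} c_{ab}(x)(\xi_a-\xi_b)^2, \qquad |\xi|^2 = \sum_a m_a\xi_a^2, \]
where $c_{ab}(x) = \langle T_x1_{Y_a},1_{Y_b}\rangle \ge 0$.
For a fine partition, the eigenvalues $\lambda'_i$ of this weighted graph satisfy
$\lambda'_{n+1} > R\lambda'_n$. Moreover, the bundle $W'$ spanned by its first $n+1$
eigenvectors satisfies $W'/\RR1 \cong F \oplus \RR^{n-k}$.

We now realize the graph in $M$. Choose disjoint closed balls $B_a$, and smooth
functions $\chi_a \ge 0$ of integral one whose domains are the interiors of the $B_a$.
Since $d \ge 3$, there are disjoint arcs joining the interiors of $B_a$ and $B_b$,
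for all $a<b$, each avoiding the other balls. Let $\zeta_{ab} \ge 0$ be smooth and
positive along the corresponding arc, with disjoint supports which also avoid the
other balls. Scale $\zeta_{ab}$ so that
\[ \inf\Big\{ \int \zeta_{ab}|\nabla v|^2m_0 \;\Big|\;
v \in H^1(M),\; v|_{B_a} = 0,\; v|_{B_b} = 1 \Big\} = 1; \]
the infimum is positive by the Poincar\'e inequality near the arc.
Consider the diffusions
\[ \sigma_x = \Big(\tau + S\sum_a\chi_a + \sum_{a<b}c_{ab}(x)\zeta_{ab}\Big)\sigma_0,
\qquad m = \Big(S^{-1}+\sum_a m_a\chi_a\Big)m_0. \]

Fix $\epsilon > 0$. Patching near minimizers $v_{ab}$ by cutoff functions, we obtain a
linear map $\xi \mapsto \tilde\xi \in H^1(M)$ such that $\tilde 1 = 1$,
$\tilde\xi = \xi_a$ on $B_a$, and $\tilde\xi = \xi_a+(\xi_b-\xi_a)v_{ab}$ near
$\supp\zeta_{ab}$. Choosing first the $v_{ab}$ and then $\tau>0$ small, we have
\[ Q(\tilde\xi) \le c_x(\xi)+\epsilon|\xi|^2, \qquad \|\tilde\xi\| \ge |\xi| \]
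for all $x$ and $S$. In particular, $\lambda_n \le \lambda'_n+\epsilon$.

For large $S$ we also have $\lambda_{n+1} \ge \lambda'_{n+1}-\epsilon$ on all of $X$.
Otherwise this fails along sequences $S_j \to \infty$ and $x_j \to x$. As $\tau$ is
fixed, the first $n+2$ eigenfunctions are bounded in $H^1(M)$. Along a subsequence
they converge weakly to functions which are constant on each ball, and the vectors
of these constants are orthonormal for $|\cdot|$. By lower semicontinuity,
$c_x(\xi) \le (\lambda'_{n+1}(x)-\epsilon)|\xi|^2$ on their span, which has dimension
$n+2$. This is a contradiction.

For small $\epsilon$, our diffusions thus lie in $\Tt(R)$. For nonzero $\xi \in W'$ we
have $Q(\tilde\xi) < \lambda_{n+1}\|\tilde\xi\|^2$, so $\xi \mapsto P\tilde\xi$ is a bundle
isomorphism $W' \to W$. It preserves the constants, whence
$E \cong F \oplus \RR^{n-k}$. Proposition \ref{prop:free} deforms the family into
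$\Pp_n(R)$.
\qed

\medskip

{\nobf Proof of theorems \ref{theo:four} and \ref{theo:sphere}:}
Since $p_i(E) = (-1)^ic_{2i}(W \otimes \CC)$, the first part of theorem
\ref{theo:four} is proposition \ref{prop:chern}. For the second part, apply
proposition \ref{prop:realize} with $k = 2$ to the tautological bundle on
$\CC\PP^{2j}$, for which $p_1^j$ generates the top cohomology.
Theorem \ref{theo:sphere} follows from proposition \ref{prop:realize} with $k = n$
and from proposition \ref{prop:borsuk}.
\qed

\medskip

The constant $6n/(n+1)$ enters the proof of theorem \ref{theo:main} only through
proposition \ref{prop:ppw}. We do not know whether it can be replaced by $4$ when
$n \ge 3$. Nor do we know the full homotopy type of $\Pp_n(R)$ for
$2n/(n-1) \le R < 4$, where the eigenbundle is rationally nontrivial but no longer
arbitrary.

\end{document}
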